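\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\title{A Short Proof that Two Tiling is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stade proved that no algorithm decides whether two given polygons tile the plane. We give a much shorter proof. We keep Stade's stick-shaped tile, but store an entire Wang tile in the position of one block of sticks. The correctness of the simulation then comes down to one equation between sums of powers of $5$.

The same argument gives the undecidability of monotiling with edge-to-edge matching rules, and of translational tiling with four polygons.
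\end{abstract}

\tableofcontents

\section{Introduction}

A finite set of prototiles \emph{tiles the plane} if copies of them can cover $\mathbb{R}^2$ with disjoint interiors. Unless we say otherwise, prototiles are simple polygons, and copies may be translated and rotated.

\emph{Wang tiles} are unit squares with colored sides, placed on the square grid by translation so that adjacent sides have equal colors. Berger \cite{Berger} proved that no algorithm decides whether a given finite set of Wang tiles tiles the plane. This is the only substantial result that we use without proof. Golomb \cite{Golomb} replaced the colors by shapes, using one polyomino for each Wang tile. Ollinger \cite{Ollinger} brought the number of prototiles down to $5$, Demaine and Langerman \cite{DL3} to $3$, and Stade \cite{Stade} to $2$. Our purpose is to give a short proof of Stade's result:

\begin{theorem}\label{thm:main}
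It is undecidable whether two given simple polygons tile the plane. This holds whether or not reflections are allowed.
\end{theorem}

The vertices of our polygons have coordinates in $\mathbb{Q}(\sqrt3)$. Like Stade, we first treat a single prototile with \emph{edge-to-edge matching rules}, that is, with a list of the pairs of its edges that may be placed against each other.

\begin{theorem}\label{thm:mono}
It is undecidable whether a given polygon with edge-to-edge matching rules tiles the plane.
\end{theorem}

We prove Theorem~\ref{thm:mono} in Section~\ref{sec:mono}. In Section~\ref{sec:applications} we enforce the rules with a second tile, which gives Theorem~\ref{thm:main} and also the third theorem of \cite{Stade}:

\begin{theorem}\label{thm:trans}
It is undecidable whether four given simple polygons tile the plane by translations alone.
\end{theorem}

Kim \cite{KimPlane} independently obtained undecidability for three polyominoes. The MIT--ULB CompGeom Group \cite{Tromino} obtained it for two polyominoes when one of them may be disconnected. We know of no proof of Theorem~\ref{thm:main}, where both tiles are connected, other than Stade's.

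\paragraph{What is borrowed and what is new.}
The following all come from \cite{Stade}: the stick of hexagons, its arrangement into sliding blocks and gaps, the buckets that give the blocks a cyclic sequence of states, the use of reversed sticks to send information across a gap, and the $12$-gon as second tile. Small filler tiles go back to \cite{Ollinger,DL3}, and our keys and pockets are a polygonal version of Kim's keys and locks \cite{KimPlane}.

The new part is the simulation. Each block is displaced by a \emph{weight} that names a Wang tile, and the matching rules list the permitted differences between the weights of touching blocks. Stepping down-left and then down-right leads to the same block as stepping in the other order. This gives an equation between two sums of four weights, and since such sums are unique, the differences describe a consistent Wang tiling. Sets with unique sums are classical (see \cite{BoseChowla}), and Kim's cyclic triomino problem \cite{KimCubes} is an earlier encoding of Wang tiles by constraints that see only differences.

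We also avoid classifying the tilings by sticks, since following one stick downwards already produces a Wang tiling of a quadrant. Table~\ref{tab:compare} compares the two proofs. We do not treat the polyomino and polyhex variants sketched in \cite{Stade}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Stade \cite{Stade} & This paper\\
\hline
Geometry & classification of all tilings & three local lemmas\\
Intermediate models & AB tiles, schematics, gap conditions & none\\
States for $t$ Wang tiles & $16+8(t-1)$ & $3$\\
Wang constraints & horizontal and vertical gadgets & equation \eqref{eq:main}\\
\hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:mono}.}
\label{tab:compare}
\end{table}

\section{One stick with matching rules can simulate Wang tiles}\label{sec:mono}

\subsection{The stick and its rules}\label{sec:rules}

Take a grid of regular hexagons with unit sides. Index its cells by $\Z^2$ so that adjacent cells differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(-1,1)$, where these three vectors point at $0^\circ$, $60^\circ$ and $120^\circ$. We call the three directions \emph{horizontal}, \emph{vertical} and \emph{diagonal}. Cell $(x,y)$ is in \emph{column} $x$ and \emph{row} $y$, and ``up'' means the direction $(0,1)$.

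A \emph{stick} consists of $n$ consecutive cells on a line. It carries an arrow along its length, so that its $4n+2$ edges can be told apart. Its angles are $120^\circ$ and $240^\circ$, so in a tiling by sticks no corner can lie in the interior of an edge. Hence every such tiling is edge-to-edge and is aligned with one grid. A stick \emph{abuts} the two cells that lie on its line just beyond its ends, and it abuts the sticks containing those cells.

Fix an integer $M\ge10$ and let $n=40M$. For $k\in\{1,2,3\}$ put
\[
B_k=\{i\in\Z:|i-10kM|<4M\},\qquad p_k=(10k-3)M-n,\qquad q_k=(10k+3)M,
\]
and $m_k=(12k-4)M$. The $B_k$ are the \emph{buckets}. They are separated from each other, and from $0$ and $n-1$, by integers that are in no bucket. Let $P_k$ and $Q_k$ be sets of integers at distance less than $M/2$ from $p_k$ and $q_k$ respectively. We will choose $M$ and these sets in Section~\ref{sec:encoding}. Write $B$, $P$ and $Q$ for the unions over $k$. Since $|m_k-10kM|\le 2M$, any $p\in P_k$ and $q\in Q_k$ satisfy
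\begin{equation}\label{eq:window}
\{p+n,\dots,q-1\}\subseteq B_k\qquad\text{and}\qquad p+n<m_k<q-1.
\end{equation}

Two sticks are allowed to touch if we can name them $X$ and $Y$, and rotate and translate the pair, so that $X$ occupies $(0,0),\dots,(n-1,0)$, points right, and one of the following holds:

\begin{enumerate}
\item $Y$ is horizontal, lies in row $1$ or $-1$, and has its leftmost cell in column $-1$, $0$ or $1$.
\item $Y=X+(t,-1)$ for some $t\in P\cup Q$. In particular, $Y$ points right.
\item $Y$ is vertical, points up, and contains $(-1,0)$ or $(n,0)$.
\item $Y$ is vertical with top cell $(i,-1)$, where $i\in B$. If $i\in\{m_1,m_2,m_3\}$, then $Y$ points down.
\item $Y$ is vertical with bottom cell $(i,1)$, where $i\in B$. If $Y$ points down, then $i$ is at distance less than $M$ from $10M$, $18M$ or $32M$.
\end{enumerate}

Gluing a given edge of one stick to a given edge of another determines their relative position. So these are edge-to-edge matching rules: a pair of edges is allowed when gluing them produces an allowed position. Three facts can be read off from the list.

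\begin{itemize}
\item[(A)] Touching sticks never lie on the same line. If they are not parallel, then one abuts the other, so the cell where their lines cross belongs to one of them.
\item[(B)] When a horizontal stick touches a vertical one, the horizontal stick plays the role of $X$. Indeed, a rotation that makes the vertical stick horizontal makes the other one diagonal.
\item[(C)] A stick can abut an \emph{end} cell of another only under rule 3. So if a horizontal stick abuts an end cell, that cell belongs to a vertical stick, and a vertical stick never abuts an end cell of a horizontal one.
\end{itemize}

\subsection{Blocks and gaps}

In this section and the next, fix a tiling that obeys the rules. We show that it contains the pattern in Figure~\ref{fig:pattern}. A \emph{triangle} is a set of three mutually adjacent cells.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42,font=\scriptsize]
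\fill[blue!15] (0,0) rectangle (8,1);
\fill[blue!15] (-5,-8) rectangle (3,-7);
\fill[blue!15] (6,-8) rectangle (14,-7);
\fill[red!25] (4,-8) rectangle (5,0);
\foreach \y in {0,1,2} {\draw (0,\y) rectangle (8,\y+1);}
\foreach \y in {-8,...,-1} {
  \draw (-5,\y) rectangle (3,\y+1);
  \draw (6,\y) rectangle (14,\y+1);}
\foreach \y in {-11,-10,-9} {\draw (1,\y) rectangle (9,\y+1);}
\foreach \x in {3,4,5} {\draw (\x,-8) rectangle (\x+1,0);}
\draw[->] (3.5,-5) -- (3.5,-3);
\draw[->] (4.5,-3) -- (4.5,-5);
\draw[->] (5.5,-5) -- (5.5,-3);
\node at (4,0.5) {$X$};
\node at (-1,-0.5) {$X+(p,-1)$};
\node at (10,-0.5) {$X+(q,-1)$};
\node at (-1,-7.5) {$LX$};
\node at (10,-7.5) {$RX$};
\node at (5,-8.5) {$T$};
\end{tikzpicture}
\caption{Four blocks around a gap, with cells drawn as squares and lengths not to scale. All horizontal sticks point right. The blue sticks are bases, and the red stick is in column $m_k$.}
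\label{fig:pattern}
\end{figure}

\begin{lemma}\label{lem:triangle}
No triangle meets a horizontal, a vertical and a diagonal stick.
\end{lemma}

\begin{proof}
Three such sticks would touch pairwise. The arrows of a pair obeying rule 3 make an angle of $60^\circ$, and three arrows cannot pairwise make this angle. So some pair obeys rule 4 or 5. After a rotation, this pair is a horizontal stick $X$ in row $0$ and a vertical stick $Y$ with top cell $(i,-1)$, where column $i$ is far from both ends of $X$.

The third stick $Z$ is then diagonal, and its cell in the triangle is $(i-1,-1)$ or $(i+1,-1)$. It is blocked above by $X$, so it continues down and to the right. In the first case it overlaps $Y$ at $(i,-2)$. In the second case the lines of $Y$ and $Z$ cross at $(i,0)$, which belongs to neither, contradicting (A).
\end{proof}

A \emph{base} is a horizontal stick that points right and is abutted from below by a vertical stick.

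\begin{lemma}\label{lem:gap}
Let $X$ be a base, with coordinates chosen so that its leftmost cell is $(0,0)$. There are $k\in\{1,2,3\}$, $p\in P_k$ and $q\in Q_k$ such that $X+(p,-1)$ and $X+(q,-1)$ are sticks of the tiling, and every cell $(i,-1)$ with $p+n\le i<q$ is the top cell of a vertical stick.
\end{lemma}

\begin{proof}
Start with a vertical stick abutting $X$ from below, and extend its top cell to a maximal run $(a,-1),\dots,(b-1,-1)$ of top cells of vertical sticks. Vertical sticks abut $X$ only in the buckets, so the run lies in a single bucket $B_k$. Each of $(a-1,-1)$ and $(b,-1)$ forms a triangle with a cell of $X$ and a cell of the run. By Lemma~\ref{lem:triangle} and maximality, both lie in horizontal sticks.

These two sticks are offset from $X$ by $p=a-n<-1$ and $q=b>1$ columns. So they obey rule 2, which means that they point right and that $p\in P$ and $q\in Q$. As $p+n$ and $q-1$ lie in $B_k$, we have $p\in P_k$ and $q\in Q_k$.
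\end{proof}

\begin{lemma}\label{lem:block}
Suppose that a horizontal stick $Z$ points right and abuts a vertical stick $V$. Then the translate of $Z$ straight down to the row of the bottom cell of $V$ is a stick of the tiling, and it is a base.
\end{lemma}

\begin{proof}
By rule 3, $V$ points up. Say that it occupies $(0,1),\dots,(0,n)$, and let $(s,y)$, with $s=\pm1$, be the end cell of $Z$ next to it.

If $y>1$, then $(s,y-1)$ forms a triangle with $(s,y)$ and a cell of $V$. The stick containing it is not diagonal by Lemma~\ref{lem:triangle} and not vertical by (C), so it is horizontal. It abuts $V$, so by rule 3 it points right and equals $Z-(0,1)$. By induction we may assume that $y=1$.

We claim that $(0,0)$ lies in a horizontal stick $T$. If $s=-1$, then $(0,0)$ forms a triangle with $(-1,1)$ and $(0,1)$, so this follows from Lemma~\ref{lem:triangle} and (A). If $s=1$, then $(1,0)$ forms a triangle with $(1,1)$ and $(0,1)$, so it lies in a horizontal stick as in the previous paragraph. That stick touches $V$, so it contains $(0,0)$ by (A).

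Since $V$ abuts $T$, rules 4 and 5 put $(0,0)$ at least $6M$ cells from both ends of $T$. So one end of $T$ lies under $Z$, far from the ends of $Z$. Let $c$ be the cell just beyond this end of $T$. The stick containing $c$ is not horizontal by (A). It is blocked above by $Z$, so $c$ is one of its end cells, and it is vertical by (C). Hence $Z$ is a base.
\end{proof}

After rotating the tiling, we may assume that \emph{there is a base}. Indeed, every stick abuts another, so some pair obeys rule 3, 4 or 5. In the last two cases, rotate the pair so that a vertical stick abuts a horizontal one from below. The first paragraph of the proof of Lemma~\ref{lem:gap}, which does not use the arrows, then finds a horizontal stick abutting a vertical one. So some pair obeys rule 3, and after a rotation Lemma~\ref{lem:block} applies to it.

\subsection{The three states}

For each base $X$, fix $k$, $p=p(X)$ and $q=q(X)$ as in Lemma~\ref{lem:gap}, and call $k$ the \emph{state} of $X$. The vertical sticks in that lemma occupy rows $-n$ through $-1$. So by Lemma~\ref{lem:block},
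\[
LX=X+(p(X),-n)\qquad\text{and}\qquad RX=X+(q(X),-n)
\]
are bases. Let $k^+$ denote the successor of $k$ in the cycle $1\to2\to3\to1$.

\begin{lemma}\label{lem:states}
If a base $X$ has state $k$, then $LX$ and $RX$ have state $k^+$, and $RLX=LRX$.
\end{lemma}

\begin{proof}
Let $X$ start at $(0,0)$, and let $k'$ and $k''$ be the states of $LX$ and $RX$. The sticks $RLX$ and $LRX$ lie in the same row. They start in columns $p(X)+q(LX)$ and $q(X)+p(RX)$, which are at distance less than $M$ from $10(k+k')M-n$ and $10(k+k'')M-n$ respectively. These columns are less than $22M<n$ apart, so the two sticks overlap and are therefore equal. It follows that $k'=k''$.

By \eqref{eq:window} there is a vertical stick with top cell $(m_k,-1)$, and by rule 4 it points down. The row just below it contains the stick $T=LX+(q(LX),-1)$. Counted from the left end of $T$, the vertical stick is in column $i=m_k-p(X)-q(LX)$, and
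\begin{equation}\label{eq:marker}
|i-(36+2k-10k')M|<M.
\end{equation}
In particular $0\le i<n$, so the vertical stick abuts $T$. By rule 5, the even number $36+2k-10k'$ is at distance less than $2$ from $10$, $18$ or $32$, and so equals one of them. This happens exactly when $(k,k')$ is $(2,3)$, $(1,2)$ or $(3,1)$.
\end{proof}

\subsection{Encoding the Wang tiles}\label{sec:encoding}

Let $\W$ be a nonempty finite set of Wang tiles. A \emph{label} is a pair $(w,c)$ with $w\in\W$ and $c\in\Z/6\Z$. Its \emph{state} is the $k\in\{1,2,3\}$ with $k\equiv c\pmod 3$. There are two kinds of steps between labels:
\begin{itemize}
\item an \emph{$L$-step} $(w,c)\to(w',c+1)$, whenever $w'$ may be placed immediately east of $w$;
\item an \emph{$R$-step} $(w,c)\to(w',c+4)$, whenever $w'$ may be placed immediately north of $w$.
\end{itemize}
Both kinds lead from state $k$ to state $k^+$. An $L$-step and an $R$-step that start at the same label end at different labels.

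Give the $N=6|\W|$ labels the \emph{weights} $\lambda(\alpha)=5,5^2,\dots,5^N$, in any order. A sum of four weights determines the four labels, with multiplicity, as we see by writing it in base $5$. Set $M=2\cdot5^N$ and
\begin{align*}
P_k&=\{p_k+\lambda(\alpha')-\lambda(\alpha):\ \alpha\to\alpha'\text{ is an $L$-step and $\alpha$ has state $k$}\},\\
Q_k&=\{q_k+\lambda(\beta')-\lambda(\beta):\ \beta\to\beta'\text{ is an $R$-step and $\beta$ has state $k$}\}.
\end{align*}
Any two weights differ by less than $M/2$, as Section~\ref{sec:rules} requires. This completes the description of the stick and its rules.

\begin{lemma}\label{lem:sound}
If the stick tiles the plane obeying the rules, then $\W$ tiles the plane.
\end{lemma}

\begin{proof}
For each base $X$, choose an $L$-step $\alpha_X\to\alpha'_X$ that gives $p(X)$ and an $R$-step $\beta_X\to\beta'_X$ that gives $q(X)$, both starting in the state $k$ of $X$. Lemma~\ref{lem:states} says that $p(X)+q(LX)=q(X)+p(RX)$. Since $p_k+q_{k^+}=q_k+p_{k^+}$, this becomes
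\begin{equation}\label{eq:main}
\lambda(\beta_X)+\lambda(\alpha'_X)+\lambda(\alpha_{RX})+\lambda(\beta'_{LX})
=\lambda(\alpha_X)+\lambda(\beta'_X)+\lambda(\beta_{LX})+\lambda(\alpha'_{RX}).
\end{equation}
So the same four labels appear on both sides. On each side, the first label has state $k$, the middle two have state $k^+$, and the last has the remaining state. Therefore
\[
\beta_X=\alpha_X\qquad\text{and}\qquad\{\alpha'_X,\alpha_{RX}\}=\{\beta'_X,\beta_{LX}\}.
\]
The first equality holds for every base, and it implies $\alpha'_X\ne\beta'_X$. The second then gives $\alpha'_X=\beta_{LX}=\alpha_{LX}$ and $\beta'_X=\alpha_{RX}$. That is, $\alpha_X\to\alpha_{LX}$ is an $L$-step and $\alpha_X\to\alpha_{RX}$ is an $R$-step.

Fix a base $X$. For $a,b\ge0$, place at $(a,b)$ the Wang tile in the label $\alpha_{L^aR^bX}$. Since $L$ and $R$ commute, this is a Wang tiling of a quadrant. So $\W$ tiles arbitrarily large squares, and by compactness it tiles the plane.
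\end{proof}

\subsection{Completing the reduction}

\begin{lemma}\label{lem:complete}
If $\W$ tiles the plane, then the stick tiles the plane obeying the rules, with every stick pointing right, up or down.
\end{lemma}

\begin{proof}
Let $w(a,b)$ be a Wang tiling. The label $\alpha(a,b)=(w(a,b),\,a+4b)$ has state $k(a+b)$, where $k(r)\equiv r\pmod 3$. Choose integers $\xi_r$, for $r\in\Z$, with $\xi_{r+1}-\xi_r=q_{k(r)}$, and put
\[
x(a,b)=\xi_{a+b}-a(n+6M)+\lambda(\alpha(a,b)).
\]
Write $k=k(a+b)$. Since $q_k-p_k=n+6M$, we have
\[
p:=x(a+1,b)-x(a,b)\in P_k,\qquad q:=x(a,b+1)-x(a,b)\in Q_k .
\]
Let \emph{block} $(a,b)$ consist of $n$ sticks pointing right, filling the $n\times n$ array of cells whose lower left cell is $(x(a,b),-(a+b)n)$. The blocks with a given value of $a+b$ lie in a band of $n$ rows, and consecutive blocks $(a+1,b)$ and $(a,b+1)$ are separated by a gap.

Counted from the left side of block $(a,b)$, this gap consists of the columns $p+n\le i<q$. By \eqref{eq:window} it lies in $B_k$, and $m_k$ is one of its columns but not the first or last. Fill the gap with vertical sticks, all pointing up except the one in column $m_k$. Doing this for every gap tiles the plane.

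Counted from the left side of block $(a+1,b+1)$, the same gap consists of the columns $n-q'\le i<-p'$ for some $p'\in P_{k^+}$ and $q'\in Q_{k^+}$, and these lie in $B_{4-k^+}$. The column of its downward stick satisfies \eqref{eq:marker} with $k'=k^+$, so it is at distance less than $M$ from $10M$, $18M$ or $32M$.

It remains to list the contacts. Neighbors in the same block obey rule 1. So do neighbors in the same gap, since a rotation by $-60^\circ$ takes $(0,1)$ to $(1,0)$ and $(1,0)$ to $(1,-1)$. Contacts between a block and a gap in the same band obey rule 3. In the band below it, a block touches only the gap beneath it (rule 4) and the two blocks beside that gap (rule 2), and a gap touches only the block beneath it (rule 5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The stick and its rules can be computed from $\W$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the stick tiles the plane if and only if $\W$ does, and this is undecidable by Berger's theorem.
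\end{proof}

\section{Consequences of Theorem~\ref{thm:mono}}\label{sec:applications}

\subsection{Replacing the rules by a second tile}

Let $e_1,\dots,e_h$ be the edges of the stick, directed counterclockwise, and let $\varepsilon=1/(1000h)$. The \emph{staple} is a regular $12$-gon with side $\varepsilon$. Its diameter is less than $4\varepsilon$. For $j=\pm1,\dots,\pm h$, \emph{site} $j$ of an edge is the segment of length $\varepsilon$ on it whose center is at signed distance $10j\varepsilon$ from the midpoint. We change each edge $e_i$ in two ways:
\begin{itemize}
\item We attach a staple to the outside of the stick along site $i$. This is the \emph{key} of $e_i$.
\item For each $j$ such that $e_i$ may be placed against $e_j$, we cut out the staple that lies inside the stick along site $-j$. This leaves a \emph{pocket}.
\end{itemize}
The result is a simple polygon $S$. Its angles are $120^\circ$ and $240^\circ$ at the old corners, $150^\circ$ and $330^\circ$ at the keys, and $210^\circ$ and $30^\circ$ at the pockets. Its sides that lie on old edges are longer than $\varepsilon$.

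We call the $30^\circ$ corners \emph{lips}. A lip has one side on an old edge, and one \emph{short side} of length $\varepsilon$ that ends at a $210^\circ$ corner. Since $210^\circ+180^\circ>360^\circ$, every tiling has the following property.
\begin{itemize}
\item[($*$)] The short side of a lip with vertex $v$ cannot lie along the short side of another lip at $v$. Nor can it lie along a straight piece of another tile's boundary that starts at $v$ and is longer than $\varepsilon$.
\end{itemize}

\begin{lemma}\label{lem:staple}
If the stick tiles the plane obeying the rules, then $S$ and the staple tile the plane without reflections. Conversely, if $S$ and the staple tile the plane, even with reflections, then the stick tiles the plane obeying the rules.
\end{lemma}

\begin{proof}
Given a tiling by sticks, replace each stick by $S$. Where $e_i$ meets $e_j$, site $i$ of $e_i$ is site $-i$ of $e_j$, so each key fills a pocket. Fill the remaining pockets with staples.

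Conversely, consider a tiling by $S$ and the staple. It contains a copy of $S$, since angles of $150^\circ$ and $180^\circ$, with at least one of the former, cannot add up to $360^\circ$. Let $X$ be any copy of $S$, and let $e$ be one of its old edges, a copy of $e_i$.

At a $330^\circ$ corner of the key of $e$, the remaining $30^\circ$ must be filled by a lip of another copy $Y$. By ($*$), the short side of this lip is a side of the key, and its other side runs along $e$. So the pocket at this lip coincides with the key. The old edge $e'$ of $Y$ that carries the pocket is collinear with $e$, and the sticks underlying $X$ and $Y$ lie on opposite sides of this line. The midpoints of $e$ and $e'$ differ by a multiple of $10\varepsilon$ that is at most $20h\varepsilon=1/50$.

Suppose that this multiple is not zero. Then an endpoint $v$ of $e$ lies in the interior of an unmodified part of $e'$. So $X$ has angle $120^\circ$ at $v$, and $X$ and $Y$ leave a $60^\circ$ wedge there, bounded by two straight pieces longer than $\varepsilon$. Only two lips can fill this wedge. The short side of either lip lies along a side of the wedge or along a side of the other lip, and both are impossible by ($*$).

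Hence $e=e'$. Keys are at positive sites and pockets at negative sites, so $e$ and $e'$ have opposite directions and the pocket is at site $-i$. The first fact shows that $X$ and $Y$ have the same handedness. The second shows that the rules allow this pair of edges.

Now start from one copy of $S$, reflecting the whole tiling if necessary so that this copy is unreflected. Collect all copies that can be reached by repeatedly passing from $X$ to $Y$ as above. Their underlying sticks are unreflected and lie in one grid. They share no cell, because $S$ contains the centers of its cells in its interior. Every cell adjacent to a covered cell is covered. So these sticks tile the plane, and all their contacts are allowed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polygon $S$ and the staple can be computed from $\W$. By Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:staple}, they tile the plane if and only if $\W$ does, whether or not reflections are allowed.
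\end{proof}

\subsection{Tiling by translations}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Take the copies of $S$ that point right, up and down, and one staple with a side parallel to an edge of the grid. If $\W$ tiles the plane, then Lemma~\ref{lem:complete} and the first part of Lemma~\ref{lem:staple} give a tiling by translates of these four polygons, because the staple is invariant under rotation by $30^\circ$. If the four polygons tile the plane, then so does $\W$, by Lemmas~\ref{lem:staple} and~\ref{lem:sound}.
\end{proof}

\section{Conclusion}

Powers of $5$ make the stick exponentially long in $|\W|$, but all we need is that sums of four weights are unique. We could instead give the $j$th label the weight $j+Kj^2+K^2j^3+K^3j^4$, where $K=4N^4+1$, and let $M$ be twice the largest weight. A sum of four such weights determines the first four power sums of the indices, and hence the indices. The stick then has polynomial length.

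Tiling three-dimensional space with one tile was recently shown to be undecidable \cite{DL1}. For one polygon in the plane, without matching rules, the question remains open.

\section{AI Statement}

This paper was written by an AI system. Unlike the proof of Theorem~\ref{thm:mono} in \cite{Stade}, the proofs here have not been checked by a proof assistant.

\end{document}
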